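\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\AAA}{\mathcal A}
\newcommand{\en}{\mathbb N}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\btu}{\bigtriangleup}

\begin{document}

\title[Images of Radon spaces]{Continuous images of compact Radon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28C15, 28A12, 54C10}

\begin{abstract}
We prove that every Borel probability measure, regular or not, can be lifted through a perfect map.
It follows that Hausdorff continuous images of compact Radon spaces are Radon,
which solves a problem recorded by Fremlin and by Bogachev.
\end{abstract}

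\maketitle

\section{Introduction}

All spaces in this note are Hausdorff. For a space $X$, let $M(X)$ be the set of all Borel probability
measures on $X$; no regularity is assumed. If $f:X\to Y$ is continuous and $\nu\in M(X)$, then
$f[\nu]\in M(Y)$ stands for the image measure $B\mapsto\nu(f^{-1}(B))$. A {\em perfect map} is a closed
continuous surjection with compact fibres. Every continuous surjection between compact spaces is perfect.

A measure $\mu\in M(X)$ is {\em Radon} if
\[\mu(B)=\sup\{\mu(C): C\sub B,\ C\mbox{ compact}\}\]
for every Borel set $B\sub X$, and $X$ is a {\em Radon space} if all its Borel probability measures are Radon;
see Schwartz \cite{Sc73} and the survey \cite{GP84}. Souslin spaces are Radon. The standard compact space
which is not Radon is $[0,\omega_1]$, on account of the Dieudonn\'e measure.

Radon spaces behave badly under the usual operations. The discrete space of size $\omega_1$ is Radon by
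Ulam's theorem, and it maps continuously onto $[0,\omega_1]$. Wage \cite{Wa80} showed that, under the continuum
hypothesis, a product of two compact Radon spaces need not be Radon. The next question is stated as open in
\cite[434Z]{Fr4} and in \cite[\S 7.14]{Bo07}.

\begin{problem}\label{problem}
Let $L$ be a continuous image of a compact Radon space. Is $L$ a Radon space?
\end{problem}

The answer is positive, without additional set-theoretic assumptions, and compactness is needed only for the fibres.

\begin{theorem}\label{main}
If $X$ is a Radon space and $f:X\to Y$ is a perfect map, then $Y$ is a Radon space.
In particular, every continuous image of a compact Radon space is Radon.
\end{theorem}

This is a consequence of the following lifting theorem.

\begin{theorem}\label{lift}
Let $f:X\to Y$ be a perfect map and let $\mu\in M(Y)$. Then there is $\nu\in M(X)$ with $f[\nu]=\mu$.
Moreover, $\nu$ can be chosen so that for every Borel set $D\sub X$ there is a Borel set $B\sub Y$ with
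$\nu(D\btu f^{-1}(B))=0$.
\end{theorem}

For Radon measures $\mu$ such liftings are classical; see \cite[\S 418]{Fr4}, and Edgar \cite{Ed76} for the last clause.
Measures that are inner regular with respect to closed sets can be lifted by the extension theorems for lattices of sets,
cf.\ \cite{Le70}, \cite{BS80}, \cite[\S 413]{Fr4}. On a compact space, however, these are just the Radon measures,
while Problem \ref{problem} is about all the others.

Our method resembles Plebanek's construction of a normal measure on a connected compact space \cite{Pl15}.
He gives interior to a closed set $F$ of positive measure by attaching a cylinder over it, moves the mass of $F$
into the cylinder, and repeats this along an inverse system until all the relevant closed sets have been treated.
We do the same with closed sets that are not yet measurable, and with $\{0,1\}$ in place of the interval.
Every closed subset of $X$ then acquires a clopen copy which carries all its mass.
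The gain is that on clopen sets it is enough to define a finitely additive measure, so that the lack of regularity
causes no trouble at limit stages. Two other ingredients are classical in origin: extending a measure by means of its
outer measure is due to \L o\'s and Marczewski \cite{LM49}, and Lemma \ref{sigma} is a fibrewise form of a compactness
argument of Marczewski and Ryll-Nardzewski \cite{MR53}.

\section{Preliminaries}

By a {\em charge} we mean a finitely additive probability measure on an algebra of sets.
Given a perfect map $g:Z\to Y$, let $\AAA(g)$ be the algebra generated by the clopen subsets of $Z$ and by the sets
$g^{-1}(B)$, where $B\sub Y$ is Borel.

\begin{lemma}\label{sigma}
Let $g:Z\to Y$ be a perfect map and let $\mu\in M(Y)$. Suppose that $m$ is a charge on an algebra $\AAA\sub\AAA(g)$
such that $g^{-1}(B)\in\AAA$ and $m(g^{-1}(B))=\mu(B)$ for all Borel sets $B\sub Y$. Then $m$ is countably additive.
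\end{lemma}

\begin{proof}
Every $A\in\AAA(g)$ has the form $A=\bigcup_{i\le k}\big(C_i\cap g^{-1}(B_i)\big)$, where the sets $C_i\sub Z$ are clopen and
the sets $B_i\sub Y$ are Borel. Hence $A\cap g^{-1}(y)$ is compact for every $y\in Y$. Moreover,
$g(A)=\bigcup_{i\le k}\big(g(C_i)\cap B_i\big)$ is Borel, because $g$ is a closed map.

Let $A_n\in\AAA$ be a decreasing sequence with empty intersection. For each $y\in Y$ the compact sets
$A_n\cap g^{-1}(y)$ decrease to the empty set, so one of them is empty. Thus the Borel sets $g(A_n)$ decrease to the
empty set too, and
\[m(A_n)\le m\big(g^{-1}(g(A_n))\big)=\mu(g(A_n))\longrightarrow 0.\qedhere\]
\end{proof}

If $m$ is a charge on an algebra $\AAA$ of subsets of $Z$ and $E\sub Z$, we put
\[m^*(E)=\inf\{m(A): E\sub A\in\AAA\}.\]

\begin{lemma}\label{outer}
For every $F\sub Z$ the function $A\mapsto m^*(A\cap F)$ is finitely additive on $\AAA$ and is dominated by $m$.
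\end{lemma}

\begin{proof}
Domination and subadditivity are clear. Let $A_1,A_2\in\AAA$ be disjoint and let
$(A_1\cup A_2)\cap F\sub D\in\AAA$. Then $A_i\cap F\sub A_i\cap D$, so
\[m^*(A_1\cap F)+m^*(A_2\cap F)\le m(A_1\cap D)+m(A_2\cap D)\le m(D).\]
It remains to take the infimum over $D$.
\end{proof}

The inverse systems that we need can be written down explicitly. Let $\langle F_\alpha:\alpha<\kappa\rangle$ be a sequence
of closed subsets of a space $X$. For $\alpha\le\kappa$ put
\[X_\alpha=\big\{(x,s)\in X\times\{0,1\}^\alpha: x\in F_\beta \mbox{ whenever } s(\beta)=1\big\},\]
and identify $X_0$ with $X$. For $\beta\le\alpha$ define $\pi^\alpha_\beta:X_\alpha\to X_\beta$ by
$\pi^\alpha_\beta(x,s)=(x,s|\beta)$, and for $\beta<\alpha$ let
\[S^\alpha_\beta=\{(x,s)\in X_\alpha: s(\beta)=1\}.\]
This system has the following properties.
\begin{itemize}
\item[\bf 2(i)] The maps $\pi^\alpha_\beta$ are continuous surjections, and
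$\pi^\beta_\gamma\circ\pi^\alpha_\beta=\pi^\alpha_\gamma$ for $\gamma\le\beta\le\alpha$.
\item[\bf 2(ii)] Each map $\pi^\alpha_0:X_\alpha\to X$ is perfect.
\item[\bf 2(iii)] The sets $S^\alpha_\gamma$ are clopen, and $S^\alpha_\gamma=(\pi^\alpha_\beta)^{-1}(S^\beta_\gamma)$ for
$\gamma<\beta\le\alpha$.
\item[\bf 2(iv)] If $F=(\pi^\alpha_0)^{-1}(F_\alpha)$ then, under the obvious identification,
\[X_{\alpha+1}=(X_\alpha\times\{0\})\cup(F\times\{1\}),\qquad S^{\alpha+1}_\alpha=F\times\{1\}.\]
\end{itemize}
Surjectivity in 2(i) is seen by extending $s$ by zeros. Property 2(ii) holds because $X_\alpha$ is closed in
$X\times\{0,1\}^\alpha$ and the second factor is compact. For this fact, and for the fact that a composition of perfect maps
is perfect, see \cite[\S 3.7]{En89}.

\section{Proof of Theorem \ref{main}}

We begin with a single closed set. The next lemma is our counterpart of \cite[Lemma 3.1]{Pl15}.

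\begin{lemma}\label{basic}
Let $m$ be a charge on an algebra $\AAA$ of subsets of a space $Z$, and let $F\sub Z$ be closed. Put
\[S=F\times\{1\},\qquad \wh{Z}=(Z\times\{0\})\cup S,\]
let $p:\wh{Z}\to Z$ be the projection, and let $\wh{\AAA}$ be the algebra generated by $S$ and the sets $p^{-1}(A)$,
$A\in\AAA$. Then there is a charge $\wh{m}$ on $\wh{\AAA}$ such that
\begin{itemize}
\item[(a)] $\wh{m}(p^{-1}(A))=m(A)$ for every $A\in\AAA$;
\item[(b)] for every $\eps>0$ there is $A\in\AAA$ with $F\sub A$ and $\wh{m}(p^{-1}(A)\sm S)<\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
The algebra $\wh{\AAA}$ consists of the sets
\[E=(A\times\{0\})\cup\big((A'\cap F)\times\{1\}\big),\qquad A,A'\in\AAA.\]
We move as much mass as possible to the upper level, that is, we set
\[\wh{m}(E)=m(A)-m^*(A\cap F)+m^*(A'\cap F).\]
The set $E$ determines $A$ and $A'\cap F$, so $\wh{m}$ is well defined, and it is nonnegative by Lemma \ref{outer}.
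Suppose that two disjoint members of $\wh{\AAA}$ are given by the pairs $A_1,A_1'$ and $A_2,A_2'$.
Then $A_1\cap A_2=\emptyset$ and $A_1'\cap A_2'\cap F=\emptyset$. Replacing $A_2'$ by $A_2'\sm A_1'$ we may assume that
$A_1'\cap A_2'=\emptyset$, and the additivity of $\wh{m}$ follows from Lemma \ref{outer}.

Taking $A'=A$ we get (a); in particular, $\wh{m}(\wh{Z})=1$. Taking $A=\emptyset$ and $A'=Z$ we get $\wh{m}(S)=m^*(F)$.
Hence (b) holds for any $A\in\AAA$ such that $F\sub A$ and $m(A)<m^*(F)+\eps$.
\end{proof}

Now we treat all closed sets at once.

\begin{lemma}\label{basic2}
Let $f:X\to Y$ be a perfect map and let $\mu\in M(Y)$. Then there are a space $X^\#$, a perfect map $q:X^\#\to X$ and a complete
probability measure $\lambda$ on a $\sigma$-algebra $\Sigma$ of subsets of $X^\#$ such that, writing $g=f\circ q$, we have
\begin{itemize}
\item[(a)] $g^{-1}(B)\in\Sigma$ and $\lambda(g^{-1}(B))=\mu(B)$ for every Borel set $B\sub Y$;
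\item[(b)] for every closed set $F\sub X$ there is a Borel set $B\sub Y$ such that $q^{-1}(F)\btu g^{-1}(B)$ is $\lambda$-null.
\end{itemize}
\end{lemma}

\begin{proof}
List all closed subsets of $X$ as $\langle F_\alpha:\alpha<\kappa\rangle$ and form the system described in Section 2.
For $\alpha\le\kappa$ let $\AAA_\alpha$ be the algebra of subsets of $X_\alpha$ generated by the sets $S^\alpha_\beta$, $\beta<\alpha$,
and the sets $(f\circ\pi^\alpha_0)^{-1}(B)$, where $B\sub Y$ is Borel. We define charges $m_\alpha$ on $\AAA_\alpha$ by recursion, so that
\begin{equation}\label{coherent}
m_\alpha\big((\pi^\alpha_\beta)^{-1}(A)\big)=m_\beta(A)\qquad\mbox{for }\beta\le\alpha\mbox{ and }A\in\AAA_\beta.
\end{equation}

Since $f$ is onto, the formula $m_0(f^{-1}(B))=\mu(B)$ defines a charge on $\AAA_0$.

Given $m_\alpha$, apply Lemma \ref{basic} to $Z=X_\alpha$, $m=m_\alpha$ and $F=(\pi^\alpha_0)^{-1}(F_\alpha)$.
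By 2(iii) and 2(iv) we have $\wh{Z}=X_{\alpha+1}$ and $\wh{\AAA_\alpha}=\AAA_{\alpha+1}$, and we put $m_{\alpha+1}=\wh{m}$.

Let $\alpha$ be a limit ordinal. A member of $\AAA_\alpha$ involves only finitely many generators, so $\AAA_\alpha$ is the increasing
union of the algebras $\{(\pi^\alpha_\beta)^{-1}(A):A\in\AAA_\beta\}$, $\beta<\alpha$. By 2(i) and the inductive assumption,
\eqref{coherent} unambiguously defines a charge $m_\alpha$ on this union.

Put $X^\#=X_\kappa$ and $q=\pi^\kappa_0$. The maps $q$ and $g=f\circ q$ are perfect by 2(ii), and
$\AAA_\kappa\sub\AAA(g)$ by 2(iii). Lemma \ref{sigma} shows that $m_\kappa$ is countably additive.
By Carath\'eodory's theorem it extends to a complete probability measure $\lambda$ on a $\sigma$-algebra
$\Sigma\supseteq\AAA_\kappa$. Condition (a) is then the case $\beta=0$ of \eqref{coherent}.

Let $\Sigma_0$ be the family of those subsets of $X^\#$ which differ by a $\lambda$-null set from $g^{-1}(B)$ for some Borel set
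$B\sub Y$. This is a $\sigma$-subalgebra of $\Sigma$ containing all null sets. Condition (b) follows from the next statement.
\medskip

{\sc Claim.} For every $\alpha<\kappa$ the sets $S^\kappa_\alpha$ and $q^{-1}(F_\alpha)$ belong to $\Sigma_0$.
\medskip

Assume that this holds for all $\beta<\alpha$. Then the preimages under $\pi^\kappa_\alpha$ of all generators of $\AAA_\alpha$ are in
$\Sigma_0$, so $(\pi^\kappa_\alpha)^{-1}(A)\in\Sigma_0$ for every $A\in\AAA_\alpha$.
By Lemma \ref{basic}(b) and \eqref{coherent}, for each $n\ge1$ there is $A_n\in\AAA_\alpha$ such that the set
$E_n=(\pi^\kappa_\alpha)^{-1}(A_n)$ satisfies
\[S^\kappa_\alpha\sub q^{-1}(F_\alpha)\sub E_n,\qquad \lambda(E_n\sm S^\kappa_\alpha)<1/n.\]
The set $\bigcap_n E_n$ is in $\Sigma_0$, and both $S^\kappa_\alpha$ and $q^{-1}(F_\alpha)$ differ from it by a null set.
This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
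Take $q$, $g$ and $\lambda$ as in Lemma \ref{basic2}. The sets $D\sub X$ for which $q^{-1}(D)$ differs by a $\lambda$-null set
from some $g^{-1}(B)$, with $B\sub Y$ Borel, form a $\sigma$-algebra. By Lemma \ref{basic2}(b) it contains the closed sets, and hence all
Borel sets. We can therefore define $\nu\in M(X)$ by
\[\nu(D)=\lambda(q^{-1}(D)).\]
Lemma \ref{basic2}(a) gives $f[\nu]=\mu$. Finally, if $D$ and $B$ are related as above, then
$\nu(D\btu f^{-1}(B))=\lambda(q^{-1}(D)\btu g^{-1}(B))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu\in M(Y)$ and use Theorem \ref{lift} to find $\nu\in M(X)$ with $f[\nu]=\mu$. Since $X$ is a Radon space, $\nu$ is Radon.
Thus, given a Borel set $B\sub Y$ and $\eps>0$, there is a compact set $C\sub f^{-1}(B)$ with $\nu(C)>\mu(B)-\eps$.
Then $f(C)$ is a compact subset of $B$ and
\[\mu(f(C))=\nu\big(f^{-1}(f(C))\big)\ge\nu(C)>\mu(B)-\eps.\]
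Hence $\mu$ is Radon.
\end{proof}

In the same way one sees that each of the following properties of a space is preserved by perfect maps: all Borel probability measures are
inner regular with respect to closed sets; all of them are $\tau$-additive; all two-valued ones are point masses.
Indeed, each of the three properties of measures passes from $\nu$ to $f[\nu]$, and by the last clause of Theorem \ref{lift} a two-valued measure
has a two-valued lifting.
\bigskip

We close with a variant of Theorem \ref{main} in which the map is only continuous. Recall that $X$ is {\em $K$-analytic} if
$X=\bigcup_{\tau\in\en^\en}\Phi(\tau)$ for some upper semicontinuous map $\Phi$ from $\en^\en$ to the compact subsets of $X$.

\begin{theorem}\label{analytic}
Let $f:X\to Y$ be a continuous surjection, where $X$ is $K$-analytic. Then every $\mu\in M(Y)$ is of the form $f[\nu]$ for some $\nu\in M(X)$.
Consequently, every continuous image of a $K$-analytic Radon space is Radon.
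\end{theorem}

\begin{proof}
We reduce the problem to the compact case by Choquet's capacitability argument. For $N\sub\en^\en$ write
$\Phi[N]=\bigcup_{\tau\in N}\Phi(\tau)$, and fix $\eps>0$. The outer measure $\mu^*$ is continuous along increasing sequences, so we can choose
$\sigma\in\en^\en$, one term at a time, in such a way that the sets
\[N_n=\{\tau\in\en^\en:\tau(i)\le\sigma(i)\mbox{ for all } i<n\}\]
satisfy $\mu^*(f(\Phi[N_n]))>1-\eps$. The set $N=\bigcap_n N_n$ is compact, and hence so is $K=\Phi[N]$.

If $y\in Y\sm f(K)$, take an open set $W\supseteq f(K)$ with $y\notin\ol{W}$. The set $\{\tau:\Phi(\tau)\sub f^{-1}(W)\}$ is open
and contains $N$. It contains some $N_n$, because every sequence $\tau_n\in N_n$ has a subsequence converging to a point of $N$.
It follows that
\[\bigcap_n\ol{f(\Phi[N_n])}\sub f(K),\]
and therefore $\mu(f(K))\ge 1-\eps$.

We conclude that there are compact sets $K_n\sub X$ with $\mu(\bigcup_n f(K_n))=1$. Put $B_n=f(K_n)\sm\bigcup_{i<n}f(K_i)$.
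Whenever $\mu(B_n)>0$, apply Theorem \ref{lift} to the map $f|K_n:K_n\to f(K_n)$ and to the measure $B\mapsto\mu(B\cap B_n)/\mu(B_n)$,
and regard the resulting lifting $\nu_n$ as an element of $M(X)$. Then $\nu=\sum_n\mu(B_n)\nu_n$, the sum being taken over those $n$, satisfies
$f[\nu]=\mu$. The last assertion follows as in the proof of Theorem \ref{main}.
\end{proof}

The map of the discrete space of size $\omega_1$ onto $[0,\omega_1]$ may be taken to be a bijection. It shows that closedness of the map
cannot be dropped in Theorem \ref{main}, and that $K$-analyticity cannot be replaced by local compactness or complete metrizability in Theorem \ref{analytic}.

\end{document}
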